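\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introprop}{Proposition}
\renewcommand{\theintroprop}{\Alph{introprop}}
\newtheorem{introthm}[introprop]{Theorem}
\renewcommand{\theintrothm}{\Alph{introprop}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Pgn}{Pgn}
\newcommand{\Gray}{\mathrm{Gray}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title[Dots, ladders and thick Bruhat intervals]{Dots, ladders and thick Bruhat intervals\\[0.5em]
\normalfont{\footnotesize A short proof of the classification in type $\widetilde A_2$}}
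\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burrull, Libedinsky and Villegas classified the thick Bruhat intervals with dominant endpoints in type $\widetilde A_2$ by means of polygons. We give a short proof of their theorem. An element of the group is encoded by three dots, and the Bruhat order can be tested on two of them. This makes the required isomorphisms evident. It also attaches a sign to every long dihedral interval, and these signs allow the polygon to be read off from the poset.
\end{abstract}

\maketitle

\section{Introduction}

A classification of Bruhat intervals by Euclidean figures has to solve three problems, given here from the hardest to the easiest:
\begin{enumerate}
\item\label{pb:recover} Recover the figure from the abstract poset.
\item\label{pb:iso} Turn a congruence of figures into an isomorphism of posets.
\item\label{pb:order} Decide from the positions of two alcoves whether one is below the other.
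\end{enumerate}
Burrull, Libedinsky and Villegas \cite{BLV} solved all three for thick intervals with dominant endpoints in type $\widetilde A_2$, in a paper of more than sixty pages. We give a much shorter proof. Most of the saving comes from an answer to Problem~(\ref{pb:order}) that has the same form everywhere in the plane.

\subsection{The Bruhat order in coordinates}
Let $W$ be the affine Weyl group of type $\widetilde A_2$. We identify $z\in W$ with the center of its alcove. In suitable coordinates this is a triple $(z_1,z_2,z_3)$ of integers with sum zero and distinct residues modulo~$3$. The \emph{dots} of $z$ are the three pairs $(i,z_i)$, and $z_i$ is the \emph{value} of the dot. We partially order $\{1,2,3\}\times\Z$ by
\[
(i,c)\preceq(i',c')\iff c+3\chi(i<i')\le c',
\]
where $\chi$ is $1$ on true statements and $0$ on false ones. For dots, the words \emph{below} and \emph{above} refer to $\preceq$ and allow equality. A \emph{maximal} dot of $z$ is one that is maximal among its three dots, and likewise for \emph{minimal}, \emph{greatest} and \emph{least}.

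\begin{introprop}\label{prop:A}
Let $z,z'\in W$. Let $P$ be a maximal dot and $Q\ne P$ a minimal dot of $z$. The following are equivalent.
\begin{enumerate}
\item $z\le z'$.
\item Each dot of $z$ is below some dot of $z'$ and above some dot of $z'$.
\item $P$ is below some dot of $z'$, and $Q$ is above some dot of $z'$.
\end{enumerate}
\end{introprop}

\subsection{Classification of thick intervals}
We follow the conventions of \cite{BLV}. The simple roots are $\alpha_1,\alpha_2$, the fundamental weights are $\varpi_1,\varpi_2$, and $\rho=\varpi_1+\varpi_2$. The alcove of the identity is given by $-1<(\alpha,\xi)<0$ for all positive roots $\alpha$. An element is \emph{dominant} if it lies in the dominant chamber. Let $\Gray$ be the region where $(\alpha,\xi)\ge-1$ for all positive roots $\alpha$, and let $K=\operatorname{cone}(\alpha_1,\alpha_2)$. For dominant $x\le y$, put
\[
\Pgn_{x,y}=\Gray\cap(x+K)\cap(y-K).
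\]
The interval $[x,y]$ is \emph{thick} if the four elements $x+2\alpha_i$ and $y-2\alpha_i$ belong to $\Gray\cap[x,y]$.

Let $\sigma$ be the linear reflection exchanging $\alpha_1$ and $\alpha_2$. It induces an automorphism of the Bruhat order. For a dominant weight $\lambda$, let $\tau_\lambda\colon W\to W$ be the piecewise translation of \cite{BLV}, recalled in Section~\ref{sec:translations}. Two intervals with dominant endpoints are \emph{comparable} if suitable maps $\tau_\lambda$ and $\tau_{\lambda'}$ carry them isomorphically onto one and the same interval with dominant endpoints.

\begin{introthm}[Burrull--Libedinsky--Villegas]\label{thm:B}
Let $[x,y]$ and $[x',y']$ be thick intervals with dominant endpoints. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[x,y]$ and $[x',y']$ are isomorphic posets.
\item $\Pgn_{x,y}$ and $\Pgn_{x',y'}$ are isometric, and $\ell(x)\equiv\ell(x')\pmod 2$.
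\item $\Pgn_{x',y'}=g\Pgn_{x,y}+\mu$ for some $g\in\{\id,\sigma\}$ and some weight $\mu$.
\item $[gx,gy]$ and $[x',y']$ are comparable for some $g\in\{\id,\sigma\}$.
\end{enumerate}
In \textup{(b)}, the parity condition is automatic unless the polygons are parallelograms.
\end{introthm}

\begin{rem}
This is Theorem~C of \cite{BLV} in the precise form proved there, where (a)$\Rightarrow$(c) is Proposition~6.1 and (a)$\Leftrightarrow$(d) is the theorem of Section~6.2. The wording in the introduction of \cite{BLV} omits the parity condition. That condition cannot be dropped for parallelograms, as Remark~\ref{rem:parity} shows.
\end{rem}

\subsection{Method and earlier work}
Three ideas come from \cite{BLV}: the long dihedral intervals at $x$ and $y$ measure the sides of the polygon, counting covers detects the parity, and one can pass from $x$ towards $y$ in steps of $\rho$. We use none of the results of that paper.

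The proof in \cite{BLV} describes the order region by region, extending the hexagons of \cite{LP,BLP}. It then lists the dihedral subintervals at the endpoints and compares cardinalities of translated intervals. Finally, it uses Kazhdan--Lusztig polynomials to show that an isomorphism sends $x+\rho$ to $x'+\rho$. All of these steps are avoided here. For Problem~(\ref{pb:iso}), a piecewise translation moves one dot relative to the other two, and Proposition~\ref{prop:A} shows that this respects the order. For Problem~(\ref{pb:recover}), a long dihedral interval has a constant dot, which is either maximal or minimal. Three order relations suffice to show that two such intervals are of the same kind (Lemma~\ref{lem:transport}), so we never have to locate the image of an interior element.

We deduce Proposition~\ref{prop:A} from the textbook criterion for affine permutations. It is an elementary $\widetilde A_2$ counterpart of Schremmer's criteria for general affine Weyl groups \cite{Sch}, in which a length positive element plays the role of the pair $(P,Q)$. Another coordinate criterion in type $\widetilde A_2$ is due to Masters \cite{Mas}. The argument with diamonds in Lemma~\ref{lem:ladder} is Dyer's \cite{Dy}, and Lemma~\ref{lem:transport} imitates perspectivity in lattice theory. The numbers $c_1,c_2$ below correspond to the positive parts of Libedinsky's wall depths \cite{Lib}. That paper also conjectures a higher rank form of (b)$\Rightarrow$(a) for special endpoints.

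\subsection{Overview of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} states the standard results we use and sets up coordinates.
\item Section~\ref{sec:geometry} proves Proposition~\ref{prop:A} and describes the polygon.
\item Section~\ref{sec:translations} constructs the isomorphisms.
\item Section~\ref{sec:sides} determines the long dihedral intervals and uses them to measure the polygon.
\item Section~\ref{sec:proof} shows that isomorphisms respect these measurements and proves Theorem~\ref{thm:B}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard facts}
We use the following without further comment; see \cite[Chapter~2]{BB} and \cite[Chapters~4 and~5]{Hum}. The Bruhat order is graded by $\ell$, so an isomorphism of intervals shifts all lengths by a constant. Every cover has the form $z\lessdot tz$ with $t$ a reflection. An interval of length two is a \emph{diamond}, that is, it has exactly two middle elements.

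The length of $z$ is the number of walls separating $z$ from $\id$. For a reflection $t$, we have $z<tz$ exactly when the wall of $t$ is not one of these. Let $W_f=\langle s_1,s_2\rangle$ be the finite Weyl group. A dominant $z$ is the greatest element of $W_fz$, and $\ell(wz)=\ell(z)-\ell(w)$ for $w\in W_f$.

Let $\widetilde S_3$ be the group of bijections $f$ of $\Z$ with $f(i+3)=f(i)+3$ and $f(1)+f(2)+f(3)=6$. It is a Coxeter group of type $\widetilde A_2$, generated by the periodic adjacent transpositions.

\begin{thm}[{\cite[Theorem~8.3.7]{BB}}]\label{thm:BB}
For $f\in\widetilde S_3$, let $f[a,b]=\#\{i\le a\mid f(i)\ge b\}$. Then $f\le f'$ if and only if $f[a,b]\le f'[a,b]$ for all $a,b\in\Z$.
\end{thm}

\subsection{Alcoves and coordinates}
Realize the plane as $\{\xi\in\mathbb R^3\mid \xi_1+\xi_2+\xi_3=0\}$ and magnify it by a factor of $3$. The walls become the lines $\xi_i-\xi_j\in3\Z$, and $\id=(-1,0,1)$. The group $W_f$ permutes coordinates, and $s_0\xi=(\xi_3-3,\xi_2,\xi_1+3)$. For $z\in W$, define $\hat z\in\widetilde S_3$ by $\hat z(i)=z_i+2$ for $i=1,2,3$. Left multiplication of $z$ by a generator is right multiplication of $\hat z$ by a generator. Thus $z\mapsto\hat z$ is an anti-isomorphism of Coxeter groups, and hence an isomorphism of Bruhat orders.

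We have $\sigma\xi=(-\xi_3,-\xi_2,-\xi_1)$. On dots, $\sigma$ acts by $(i,c)\mapsto(4-i,-c)$, which reverses $\preceq$. The phrase ``by symmetry'' will mean ``by applying $\sigma$''.

We also write $\pt{p,q}=(p,\,q-p,\,-q)$, and $z=\pt{p_z,q_z}$. Then $\sigma$ exchanges $p$ and $q$, and
\[
\alpha_1=\pt{3,0},\quad\alpha_2=\pt{0,3},\quad\varpi_1=\pt{2,1},\quad\varpi_2=\pt{1,2},\quad\rho=\pt{3,3}.
\]
For integers $p,q$, the point $\pt{p,q}$ is a weight if $3\mid p+q$, and an element of $W$ otherwise. An element $z$ is dominant if $z_1>z_2>z_3$. We call it \emph{gray} if it lies in $\Gray$, that is, if $z_i-z_j>-3$ for all $i<j$.

\subsection{Length}
For $i\ne j$, the signed number of walls parallel to $\xi_i=\xi_j$ that separate $z$ from $\id$ is
\[
k_{ij}=k_{ij}(z)=\Bigl\lfloor\frac{z_i-z_j}{3}\Bigr\rfloor+\chi(i<j).
\]
These are Shi's coordinates \cite{Shi}. We have $k_{ji}=-k_{ij}$ and $\ell(z)=|k_{12}|+|k_{13}|+|k_{23}|$. Moreover, for $\{i,j,l\}=\{1,2,3\}$,
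\begin{align}
&k_{ij}<0\iff(i,z_i)\prec(j,z_j),\label{eq:k1}\\
&k_{ij}+k_{il}=z_i-i+2,\label{eq:k2}\\
&|k_{ij}+k_{jl}+k_{li}|\le1.\label{eq:k3}
\end{align}
The first relation restates the definitions. For the second, $z_i-z_j$ and $z_i-z_l$ have sum $3z_i$ and residues $1$ and $2$ in some order, so the floors add up to $z_i-1$. In the third, the floors add up to $-1$ or $-2$, and the terms $\chi$ add up to $1$ or $2$.

An element is gray exactly when $k_{12},k_{13},k_{23}\ge0$. By \eqref{eq:k1}, this says that $(1,z_1)$ is maximal and $(3,z_3)$ is minimal. In that case \eqref{eq:k2} gives $\ell(z)=(p_z+1)+(q_z+1)-k_{13}$, that is,
\begin{equation}\label{eq:L}
\ell(z)=L(p_z+q_z),\qquad\text{where } L(s)=s+1-\lfloor s/3\rfloor.
\end{equation}
Explicitly, $L(3r-1)=L(3r)=2r+1$ and $L(3r+1)=2r+2$. So $L(s+3)=L(s)+2$, and $L$ is injective both on the multiples of $3$ and on the non-multiples. In particular, two gray elements differ by a weight exactly when their lengths have the same parity.

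\section{The geometry of the Bruhat order}\label{sec:geometry}

\subsection{The criterion}
\begin{proof}[Proof of Proposition~\ref{prop:A}]
For $(a,b)\in\{1,2,3\}\times\Z$, define
\[
\nu(i,c)=\Bigl\lfloor\frac{c-b}{3}\Bigr\rfloor+\chi(i\le a).
\]
The number of integers $t$ with $i+3t\le a$ and $c+3t\ge b$ is $\max(0,\nu(i,c))$. Hence
\begin{equation}\label{eq:count}
\hat z[a,b+2]=\sum_{D\text{ a dot of }z}\max(0,\nu(D)).
\end{equation}
By periodicity, these are all the numbers that occur in Theorem~\ref{thm:BB}. The function $\nu$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\nu(D)>0$ if and only if $D\succeq(a,b)$.
\item If $D\preceq D'$, then $\nu(D)\le\nu(D')$.
\item If $\nu(D')\ge\nu(D)+2$, then $D\prec D'$.
\item The sum of $\nu$ over the dots of any element is $S=a-b-1$.
\end{enumerate}
Property (i) is immediate, and (iv) holds because the three values have distinct residues and sum zero. For (ii) and (iii), pass from $D=(i,c)$ to $D'=(i',c')$. The term $\chi$ changes by $0$ or $1$ if $i'\le i$, and by $0$ or $-1$ if $i'>i$; both claims follow.

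(1)$\Rightarrow$(2). Take $(a,b)$ to be a dot of $z$. By (i), the sum \eqref{eq:count} is positive for $z$. It is therefore positive for $z'$, so $z'$ has a dot above $(a,b)$. By symmetry, $z'$ also has a dot below $(a,b)$.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). List the dots of $z$ as $P,R,Q$. No dot is below a later one, so by (iii) a negative value of $\nu$ never precedes a positive one. The sum \eqref{eq:count} is therefore one of the partial sums
\[
0,\qquad\nu(P),\qquad S-\nu(Q),\qquad S.
\]
Let $P'\succeq P$ and $Q'\preceq Q$ be dots of $z'$. By (ii), these four numbers are at most $0$, $\nu(P')$, $S-\nu(Q')$ and $S$, respectively. Each of the latter is the sum of $\nu$ over a set of dots of $z'$, and so is at most $\hat z'[a,b+2]$. Theorem~\ref{thm:BB} gives $z\le z'$.
\end{proof}

The dots of a dominant $y$ form a chain $(1,y_1)\succ(2,y_2)\succ(3,y_3)$. Together with the description of gray elements, this gives three special cases.

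\begin{cor}\label{cor:order}
Let $x,y,z\in W$.
\begin{enumerate}
\item If $y$ is dominant, then $z\le y$ if and only if $y_3\le z_i\le y_1$ for all $i$.
\item If $x$ is gray, then $x\le z$ if and only if
\[
\max(z_1,z_2-3,z_3-3)\ge x_1\quad\text{and}\quad\min(z_1+3,z_2+3,z_3)\le x_3.
\]
\item If $x$ and $z$ are gray, then $x\le z$ if and only if $p_x\le p_z$ and $q_x\le q_z$.
\end{enumerate}
\end{cor}

\subsection{The polygon}
Let $x\le y$ be dominant. Then $\Pgn_{x,y}$ is the part of the box $[p_x,p_y]\times[q_x,q_y]$ where $q\le2p+3$ and $p\le2q+3$. By Corollary~\ref{cor:order}, the elements of $W$ that it contains are the gray elements of $[x,y]$. Define the \emph{cuts}
\[
c_1=\max(0,\;q_y-2p_x-3),\qquad c_2=\max(0,\;p_y-2q_x-3).
\]
Inside the box, the two inequalities are equivalent to
\[
2(p-p_x)+(q_y-q)\ge c_1,\qquad 2(q-q_x)+(p_y-p)\ge c_2.
\]
So the corner $\pt{p_x,q_y}$ is cut off when $c_1>0$, and the corner $\pt{p_y,q_x}$ when $c_2>0$. The side leaving $x$ in the direction $\alpha_2$ ends at $\pt{p_x,q_y-c_1}$, and symmetrically for $\alpha_1$. Writing $c_i'$ for the cuts of $[x',y']$, we obtain
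\begin{equation}\label{eq:translate}
\Pgn_{x',y'}=\Pgn_{x,y}+\mu\iff x'=x+\mu,\quad y'=y+\mu,\quad c_1'=c_1,\quad c_2'=c_2.
\end{equation}

\section{Isomorphisms from piecewise translations}\label{sec:translations}

For $z\in W$, choose the position $i$ at which $(z_1,z_2-3,z_3-3)$ is largest. Define $\tau_1(z)$ by adding $2$ to $z_i$ and subtracting $1$ from the other two coordinates. Put $\tau_2=\sigma\tau_1\sigma$, and $\tau_\lambda=\tau_1^a\tau_2^b$ for a dominant weight $\lambda=a\varpi_1+b\varpi_2$. These are the maps of \cite[Section~4]{BLV}, whose six zones are the regions where the maximum and the minimum in Corollary~\ref{cor:order}(2) occur at fixed positions.

\begin{prop}\label{prop:tau}
Let $x\le y$ be dominant. If $c_i=0$, then $\tau_i$ is a poset isomorphism from $[x,y]$ onto $[x+\varpi_i,y+\varpi_i]$.
\end{prop}

\begin{proof}
By symmetry, take $i=1$. The hypothesis then reads $y_3\ge-2x_1-3$. Call a dot \emph{high} if it is above $(1,x_1)$, and \emph{low} if it is below $(3,x_3)$. No dot is both.

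An element whose values are all at least $y_3$ has at most one high dot. Indeed, two high dots have values at least $x_1$ and $x_1+3$. These values are distinct modulo $3$, so their sum is at least $2x_1+4$. The third value would then be less than $y_3$.

A unique high dot is maximal, and an element with a low dot has a minimal dot that is low. Applying Proposition~\ref{prop:A} to these two dots, we obtain a description of the poset $[x,y]$.
\begin{itemize}
\item An element lies in $[x,y]$ if and only if it has a high dot of value at most $y_1$, while its other two dots have values at least $y_3$ and include a low one.
\item For $z,z'\in[x,y]$, we have $z\le z'$ if and only if the high dot of $z$ is below that of $z'$, and each low dot of $z$ is above some low dot of $z'$.
\end{itemize}
The interval $[x+\varpi_1,y+\varpi_1]$ also has $c_1=0$. It therefore has the same description, with $x_1,y_1$ raised by $2$ and $x_3,y_3$ lowered by $1$. On $[x,y]$, the map $\tau_1$ raises the high dot by $2$ and lowers the other two by $1$. Since $\preceq$ is invariant under shifting values by a constant, $\tau_1$ transforms the first description into the second.
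\end{proof}

\begin{cor}\label{cor:comparable}
If $\Pgn_{x',y'}=\Pgn_{x,y}+\mu$ for a weight $\mu$, then $[x,y]$ and $[x',y']$ are comparable.
\end{cor}

\begin{proof}
Write $\mu=\mu_1\varpi_1+\mu_2\varpi_2$. Translation by $\varpi_1$ lowers $q_y-2p_x$ by $3$ and fixes $p_y-2q_x$, and symmetrically for $\varpi_2$. So \eqref{eq:translate} forces $c_i=c_i'=0$ whenever $\mu_i\ne0$. Let $\lambda=\sum_i\max(\mu_i,0)\varpi_i$ and $\lambda'=\lambda-\mu$. By repeated use of Proposition~\ref{prop:tau}, the maps $\tau_\lambda$ and $\tau_{\lambda'}$ carry $[x,y]$ and $[x',y']$ isomorphically onto $[x+\lambda,y+\lambda]$.
\end{proof}

\section{Ladders and the sides of the polygon}\label{sec:sides}

\subsection{Ladders}
\begin{defn}
A \emph{ladder} is an interval $[u,v]$ with $\ell(v)-\ell(u)\ge4$ that has exactly two elements of each intermediate length.
\end{defn}

These are the dihedral intervals of length at least four. An isomorphism of intervals sends ladders to ladders.

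\begin{lem}\label{lem:two}
At most two elements of a given length have a given pair $R$ as a maximal dot. The same holds for minimal dots.
\end{lem}

\begin{proof}
Let $R=(i,c)$ be a maximal dot of $z$. By \eqref{eq:k1} and \eqref{eq:k2}, we have $\ell(z)=c-i+2+|k_{jl}|$. So the length determines $k_{jl}$ up to sign. In turn, $k_{jl}$ confines $z_j-z_l$ to two consecutive integers, and $z_j+z_l=-c$ fixes its parity. Thus $k_{jl}$ determines $z$. The second statement follows by symmetry.
\end{proof}

\begin{lem}\label{lem:ladder}
Let $u<v$ with $\ell(v)-\ell(u)\ge4$.
\begin{enumerate}
\item Suppose that $u$ and $v$ share a dot $R$ that is maximal (resp.\ minimal) in $v$. Then $R$ is a maximal (resp.\ minimal) dot of every element of $[u,v]$, and $[u,v]$ is a ladder.
\item Every ladder arises in this way. Moreover, $R$ is the greatest (resp.\ least) dot of $u$ and of both atoms of $[u,v]$.
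\end{enumerate}
\end{lem}

\begin{proof}
(1) By symmetry, assume that $R$ is maximal in $v$. Let $z\in[u,v]$. By Proposition~\ref{prop:A}, $z$ has a dot above $R$. Any such dot is below a dot of $v$, so it equals $R$. Hence $R$ is a maximal dot of $z$. There are at most two elements of each intermediate length by Lemma~\ref{lem:two}, and at least two because intervals of length two are diamonds.

(2) Let $[u,v]$ be a ladder. We first find a common dot. Label each cover by the wall of its reflection. In a diamond, the two paths from bottom to top express one nontrivial translation or rotation as a product of two reflections. So the four walls lie in one \emph{pencil}: they are all parallel or all concurrent.

Two covers with a common element have distinct walls, and two distinct lines lie in only one pencil. In a ladder, elements of consecutive lengths are always comparable, again by the diamond property. Diamonds with the same bottom or the same top share two covers, so all covers within three consecutive lengths lie in one pencil. Successive triples of lengths overlap, so the whole ladder uses a single pencil.

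If the walls were concurrent, the ladder would lie in an orbit of a point stabilizer, which has order at most six. But a ladder has at least eight elements. So the walls are parallel, say to $\xi_j=\xi_l$, and all elements of $[u,v]$ share the dot $R=(i,u_i)$.

It remains to locate $R$. By \eqref{eq:k2}, the number $d=k_{ij}+k_{il}$ is constant on $[u,v]$. Put $m=|k_{jl}|$ and $n=|k_{ij}-k_{il}|$. Then
\[
\ell-m=|k_{ij}|+|k_{il}|=\max(|d|,n),\qquad |m-n|\le1,
\]
the inequality being \eqref{eq:k3}. Each cover reflects an element away from $\id$ in a wall parallel to $\xi_j=\xi_l$, and so increases $m$. Hence $m(v)-m(z)\ge\ell(v)-\ell(z)$ for $z\in[u,v]$.

Let $z$ be $u$ or an atom, so that $\ell(v)-\ell(z)\ge3$. Then
\[
n(z)<n(v)\le\ell(v)-m(v)\le\ell(z)-m(z)=\max(|d|,n(z)).
\]
It follows that $n(z)<n(v)\le|d|$. If $d>0$, this says that $k_{ij}$ and $k_{il}$ are nonnegative at $v$ and positive at $z$. By \eqref{eq:k1}, $R$ is maximal in $v$ and greatest in $z$. The case $d<0$ is symmetric.
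\end{proof}

Two dots determine an element, so the dot $R$ of a ladder is unique.

\begin{defn}
A ladder is \emph{positive} if its dot is maximal in its elements, and \emph{negative} if its dot is minimal in its elements.
\end{defn}

By Lemma~\ref{lem:ladder}(2), each ladder has exactly one sign. The map $\sigma$ reverses signs. If $u$ and $u+2\alpha_2$ are gray, then $[u,u+2\alpha_2]$ is a positive ladder, by \eqref{eq:L} and Lemma~\ref{lem:ladder}(1).

\subsection{Measuring a thick interval}
In this subsection, $[x,y]$ is thick with dominant endpoints. Let $h$ be the greatest length of an element $z\in[x,y]$ for which $[x,z]$ is a positive ladder. Let $b$ be the least length of an element $z\in[x,y]$ for which $[z,y]$ is a negative ladder. Both exist, since $x+2\alpha_2$ and $y-2\alpha_1$ qualify.

\begin{lem}\label{lem:sides}
Let $t=p_x+q_y-c_1$. Then
\[
h=L(t),\qquad c_1=\max(0,\,b-h-1),\qquad\text{and}\qquad 3\mid t\iff b>h.
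\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:ladder}, $h$ is the length of a longest $z\in[x,y]$ having $(1,x_1)$ as a maximal dot. Maximality of the dot means $z_2,z_3<z_1+3$. If $z_2<z_3$, then $s_2z$ is longer and has the same properties, by Corollary~\ref{cor:order}(1). So $z_2>z_3$, and $z$ is gray. It is therefore the last element of $W$ on the side from $x$ to $\pt{p_x,q_y-c_1}$. Since $L(t-1)=L(t)$ when $3\mid t$, we get $h=L(t)$.

Likewise, $b$ is the length of a shortest $z\in[x,y]$ with $z_3=y_3$. If $z_2>z_1+3$, then the reflected element $(z_2-3,z_1+3,z_3)$ is smaller than $z$. It is still at least $x$, by Corollary~\ref{cor:order}(2). So $z_2<z_1+3$, and $z$ is gray because $z_3$ is its least value. It is therefore the first element of $W$ on the side $q=q_y$, traversed towards $y$.

If $c_1=0$, this side starts at $\pt{p_x,q_y}$. Then $b=L(t)=h$ if $3\nmid t$, and $b=L(t+1)=h+1$ if $3\mid t$.

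If $c_1>0$, then $t=3p_x+3$ and $h=2p_x+3$. The side starts on the wall $\xi_1-\xi_2=-3$, so $k_{12}(z)=0$. By \eqref{eq:k2}, $b=k_{13}+k_{23}=q_y+1$. Hence $b-h=c_1+1$.
\end{proof}

\begin{lem}\label{lem:coatoms}
The interval $[x,y]$ has four coatoms if $\ell(y)$ is odd, and five if $\ell(y)$ is even.
\end{lem}

\begin{proof}
Let $z\lessdot y$ be non-dominant. Its decreasing rearrangement is larger than $z$ and is at most $y$, by Corollary~\ref{cor:order}(1). So it equals $y$, and $z$ is $s_1y$ or $s_2y$.

By Corollary~\ref{cor:order}(3) and \eqref{eq:L}, a dominant $z\lessdot y$ has the form $y-\pt{i,j}$ with $i,j\ge0$. Here $i+j=1$ if $\ell(y)$ is odd, and $i+j=2$ if $\ell(y)$ is even. Thickness gives $y_1-y_2\ge9$ and $y_2-y_3\ge9$, so these two or three elements are indeed dominant. It also gives $p_y\ge p_x+6$ and $q_y\ge q_x+6$. By Corollary~\ref{cor:order}(2), all the lower covers just listed are at least $x$.
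\end{proof}

\begin{rem}\label{rem:parity}
The intervals $[\pt{4,4},\pt{10,10}]$ and $[\pt{5,5},\pt{11,11}]$ are thick, and their polygons are rhombi that differ by the translation $\rho/3$. The first interval has four coatoms and the second has five, so they are not isomorphic.
\end{rem}

\section{Invariance of the polygon and proof of the main theorem}\label{sec:proof}

\subsection{Transporting signs}
The following lemma compares the signs of two ladders using order relations.

\begin{lem}\label{lem:transport}
Let $[u,v]$ and $[u',v']$ be ladders, and let $w\in[u,v]$. Let $w'$ be an atom of $[u',v']$, or else let $w'=v'$ be dominant. If
\[
u\le u',\qquad w\le w',\qquad w\not\le u',
\]
then the two ladders have the same sign.
\end{lem}

\begin{proof}
Suppose not. By symmetry, we may assume that $[u,v]$ is positive with dot $P$, and that $[u',v']$ is negative with dot $Q'$. Then $Q'$ is the least dot of $w'$. For an atom this is Lemma~\ref{lem:ladder}(2), and for a dominant element it holds because the dots form a chain.

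Let $Q\ne P$ be a minimal dot of $w$. From $w\le w'$ we get $Q\succeq Q'$, and $Q'$ is a dot of $u'$. From $u\le u'$ we get that $P$ is below a dot of $u'$. Since $P$ is maximal in $w$, Proposition~\ref{prop:A} gives $w\le u'$, a contradiction.
\end{proof}

\begin{prop}\label{prop:signs}
Let $\phi\colon[x,y]\to[x',y']$ be an isomorphism of thick intervals with dominant endpoints. Consider the ladders in $[x,y]$ with bottom $x$ or with top $y$. Then $\phi$ either preserves all of their signs or reverses all of them.
\end{prop}

\begin{proof}
Two ladders with bottom $x$ and the same sign have the same dot, so by Lemma~\ref{lem:two} they have the same atoms. If the signs differ, a common element has the dots $(1,x_1)$ and $(3,x_3)$, and so equals $x$. Thus the signs agree exactly when the ladders share an element other than $x$. The same holds at $x'$. Hence $\phi$ preserves all signs at $x$ or reverses all of them. The same reasoning applies at $y$. It therefore suffices to find one positive ladder at each end such that the two images have the same sign.

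Let $N\ge0$ be the largest integer with $p_x+3N\le p_y-6$ and $q_x+3N\le q_y-6$. Precomposing $\phi$ with $\sigma$ if necessary, we may assume that $q_x+3N>q_y-9$. Consider
\[
T_j=[x+j\rho,\;x+j\rho+2\alpha_2]\quad(0\le j\le N),\qquad T_{N+1}=[y-2\alpha_2,\;y].
\]
All the endpoints lie in $\Pgn_{x,y}$, by thickness and the inclusion $\Gray+\rho\subset\Gray$. So these are positive ladders in $[x,y]$.

Let $u$ and $u'$ be the bottoms of $T_j$ and $T_{j+1}$, where $0\le j\le N$. We choose gray elements $w\in T_j$ and $w'\in T_{j+1}$ as follows.
\begin{itemize}
\item If $j<N$, let $w'$ be the atom $u'+\pt{0,\delta}$ of $T_{j+1}$, where $\delta\in\{1,2\}$. Let $w=w'-\alpha_1=u+\pt{0,3+\delta}$.
\item If $j=N$, let $w'=y$ and $w=u+2\alpha_2$.
\end{itemize}
In both cases $q_w>q_{u'}$. Corollary~\ref{cor:order}(3) gives $u\le u'$, $w\le w'$ and $w\not\le u'$.

The isomorphism $\phi$ preserves these three relations. It sends atoms to atoms, and it sends $y$ to the dominant element $y'$. So Lemma~\ref{lem:transport} applies to $\phi(T_j)$ and $\phi(T_{j+1})$ for every $j$. Hence $\phi(T_0)$ and $\phi(T_{N+1})$ have the same sign.
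\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}
(a)$\Rightarrow$(c). Let $\phi\colon[x,y]\to[x',y']$ be an isomorphism. By Proposition~\ref{prop:signs}, after replacing $[x,y]$ by $[\sigma x,\sigma y]$ if necessary, we may assume that $\phi$ preserves signs at both ends. By Lemma~\ref{lem:coatoms}, $\phi$ shifts lengths by an even number $2r$. Then \eqref{eq:L} gives
\begin{equation}\label{eq:shift}
p_{x'}+q_{x'}=p_x+q_x+3r,
\end{equation}
so $\mu=x'-x$ is a weight.

Let $h',b',t'$ be the numbers of Lemma~\ref{lem:sides} for $[x',y']$. Since $\phi$ preserves signs at both ends, we have $h'=h+2r$ and $b'=b+2r$. That lemma now shows that $c_1'=c_1$, that $L(t')=L(t+3r)$, and that $3\mid t'$ exactly when $3\mid t$. Hence $t'=t+3r$. Subtracting \eqref{eq:shift}, we obtain $q_{y'}-q_{x'}=q_y-q_x$. By symmetry, $c_2'=c_2$ and $p_{y'}-p_{x'}=p_y-p_x$. Thus $y'=y+\mu$, and \eqref{eq:translate} gives (c).

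(c)$\Rightarrow$(d) is Corollary~\ref{cor:comparable} applied to $[gx,gy]$, whose polygon is $g\Pgn_{x,y}$.

(d)$\Rightarrow$(a) holds by the definition of comparability.

(c)$\Rightarrow$(b) holds because $x'=gx+\mu$ by \eqref{eq:translate}, so that $\ell(x)$ and $\ell(x')$ have the same parity.

(b)$\Rightarrow$(c). The polygon has angles of $120^\circ$ at $x$ and $y$, and of $60^\circ$ at an uncut corner. A cut corner contributes an angle of $150^\circ$ next to $x$ and an angle of $90^\circ$ next to $y$. So an isometry $\Pgn_{x,y}\to\Pgn_{x',y'}$ sends $x$ to $x'$ if some corner is cut. For parallelograms, we can arrange this by composing with a half-turn.

The linear part of the isometry then permutes $\alpha_1$ and $\alpha_2$. So the isometry is $\xi\mapsto g\xi+\mu$, with $g\in\{\id,\sigma\}$ and $\mu=x'-gx$. The parity condition says exactly that $\mu$ is a weight, which proves (c).

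Finally, a vertex with angle $150^\circ$ is $\pt{p_x,2p_x+3}$ or $\pt{2q_x+3,q_x}$, and both are weights. So if some corner is cut, then $\mu$ is a weight without any parity assumption. This proves the last assertion of the theorem.
\end{proof}

\end{document}
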